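\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\e}{\epsilon}
\newcommand{\g}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Endpoint variational estimates]{Endpoint and one-dimensional variational estimates for Stein--Wainger type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $r$-variation in $u$ of singular integrals on $\R^n$ modulated by $e^{iu\g(|t|)}$. Wan proved $L^p$ bounds for $r>\max(2,p'/n)$ when $n\ge2$ and $\g$ is a general curved phase. We extend this theorem to $n=1$, and we remove the curvature hypothesis for $n\ge 2$. At the endpoint $r=p'/n>2$ we prove a weak type $(p,p)$ inequality, which is best possible among Lorentz space estimates. It holds for all of these phases when $n\ge2$. When $n=1$ it holds under a third-order condition satisfied by $|t|^\alpha$ for every positive $\alpha\ne1$, which confirms a conjecture of Wan in a stronger form.
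\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and main results}
Fix $n\ge1$ and a function $\Omega\in C^\infty(\mathbb S^{n-1})$ of mean zero, and put $K(t)=|t|^{-n}\Omega(t/|t|)$. On the line, $K$ is a multiple of $1/t$. For a phase $\g:[0,\infty)\to\R$ and a Schwartz function $f$, set
\[
H^{(u)}f(x):={\rm p.v.}\int_{\R^n}f(x-t)e^{iu\g(|t|)}K(t)\,dt,\qquad u\in\R.
\]
The $r$-variation of a function $F:\R\to\mathbb C$ is
\[
V_r(F):=\sup_J\sup_{u_0<\dots<u_J}\Big(\sum_{j=1}^J|F(u_j)-F(u_{j-1})|^r\Big)^{1/r}.
\]
The jump function $N_\la(F)$ is the supremum of those $J$ for which there are $s_1<t_1\le s_2<t_2\le\dots\le s_J<t_J$ with $|F(t_j)-F(s_j)|>\la$ for all $j$. We write $V_r(Hf)(x)$ and $N_\la(Hf)(x)$ for these quantities when $F(u)=H^{(u)}f(x)$.

The case $r=\infty$ corresponds to the maximal function $\sup_u|H^{(u)}f|$, which goes back to Stein and Wainger \cite{SW}. Fractional powers were treated by Guo \cite{Guo}. More general phases on the line were treated by Yu and Li \cite{YL} and by Lie \cite{Lie}, under non-degeneracy conditions that go beyond curvature. Fragkos, Krause and Lacey \cite{FKL} recently studied the quadratic case near $L^1$.

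For finite $r$, the variational Carleson theorem is due to Oberlin, Seeger, Tao, Thiele and Wright \cite{OSTTW}. Guo, Roos and Yung \cite{GRY} proved that $f\mapsto V_r(Hf)$ is bounded on $L^p(\R^n)$ when $\g(s)=s^\alpha$, $\alpha>1$, and $r>\max(2,p'/n)$, and that it is unbounded when $r<p'/n$. The work closest to ours is that of Wan \cite{Wan}. To describe it, let $\U_0$ be the set of $\g\in C([0,\infty))\cap C^{n+10}((0,\infty))$ with $\g(0)=0$, $\g'>0$ and
\begin{equation}\label{U0}
s\g'(s)\gtrsim\g(s),\qquad |s^j\g^{(j)}(s)|\les\g(s)\qquad(s>0,\ 1\le j\le n+10).
\end{equation}
Let $\U$ consist of those $\g\in\U_0$ that also satisfy the curvature condition
\begin{equation}\label{curv}
s^2|\g''(s)|\gtrsim\g(s)\qquad(s>0).
\end{equation}
Theorem 1.1 of \cite{Wan} gives the $L^p$ bound for $r>\max(2,p'/n)$ when $n\ge2$ and $\g\in\U$. Theorem 1.2 there gives an $L^{p,1}\to L^{p,\infty}$ bound at $r=p'/n>2$ if, in addition, $\g(st)\sim\g(s)\g(t)$. Both problems are left open in \cite{Wan} for $n=1$, and the endpoint bound is conjectured there for $\g(s)=s^\alpha$, $\alpha>1$. This leads to two questions.
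\begin{itemize}
\item {\bf Question 1.} Are the hypotheses $n\ge2$ and \eqref{curv} needed for the $L^p$ bound?
\item {\bf Question 2.} What is the best estimate at $r=p'/n$, and does it hold for non-homogeneous phases and for $n=1$?
\end{itemize}

Our first theorem shows that either one of the two hypotheses can be dropped.

\begin{thm}\label{T1}
Suppose that $n=1$ and $\g\in\U$, or that $n\ge2$ and $\g\in\U_0$. If $p\in(1,\infty)$, $r\in(2,\infty)$ and $r>p'/n$, then
\begin{equation}\label{strong}
\|V_r(Hf)\|_p\les\|f\|_p .
\end{equation}
\end{thm}

For the endpoint on the line we use the condition
\begin{equation}\label{third}
s^2\big|(\g''/\g')'(s)\big|\gtrsim1\quad\text{for all $s$ outside some compact subset of }(0,\infty).
\end{equation}
The same inequality, for all $s>0$, is one of the hypotheses of \cite{YL}.

\begin{thm}\label{T2}
Suppose that $n=1$ and $\g\in\U$ satisfies \eqref{third}, or that $n\ge2$ and $\g\in\U_0$. If $p'\in(2n,\infty)$, then
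\begin{equation}\label{weak}
\|V_{p'/n}(Hf)\|_{L^{p,\infty}}\les\|f\|_p .
\end{equation}
\end{thm}

Neither Lorentz space in \eqref{weak} can be improved.

\begin{thm}\label{T3}
Let $n\ge1$, $\g\in\U_0$, $\Omega\not\equiv0$, $p\in(1,\infty)$, $r\in[1,\infty)$ and $a,b\in[1,\infty]$. Suppose that $\|V_r(Hf)\|_{L^{p,b}}\les\|f\|_{L^{p,a}}$ for all Schwartz functions $f$. Then $r\ge p'/n$. If $r=p'/n$, then $a\le p$ and $b=\infty$.
\end{thm}

We add several comments.
\begin{itemize}
\item The two hypotheses in Question 1 cannot both be dropped. If $n=1$, $K(t)=1/t$ and $\g(s)=s$, the multiplier of $H^{(1)}$ has real part $\log|(1+\xi)/(1-\xi)|$, which is unbounded.
\item Theorem \ref{T1} implies that $\sup_u|H^{(u)}f|$ is bounded on $L^p$ for all $p\in(1,\infty)$. We do not know an earlier proof of this for the classes of phases considered here.
\item For $n\ge2$ and $\g\in\U_0$ we also obtain, with $p_n=2n/(2n-1)$,
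\begin{equation}\label{jump}
\begin{aligned}
\sup_{\la>0}\big\|\la N_\la(Hf)^{1/2}\big\|_p&\les\|f\|_p\qquad(p_n<p<\infty),\\
\sup_{\la>0}\big\|\la N_\la(Hf)^{1/2}\big\|_{L^{p_n,\infty}}&\les\|f\|_{p_n}.
\end{aligned}
\end{equation}
The first inequality is in \cite{GRY} for powers $\alpha>1$, and in \cite{Wan} for $\g\in\U$.
\item We do not know whether \eqref{third} can be removed from Theorem \ref{T2}.
\end{itemize}

\begin{example}
The phases $s$, $\sqrt{1+s^2}-1$ and $s^{1/2}+s^2$ belong to $\U_0\setminus\U$. If $s^j\g^{(j)}(s)/\g(s)\to\alpha(\alpha-1)\cdots(\alpha-j+1)$ for $j=1,2,3$, then $s^2(\g''/\g')'(s)\to1-\alpha$. So \eqref{third} holds when there are such limits at $0$ and at $\infty$, with positive exponents different from $1$. This covers $s^\alpha$ for $\alpha>0$, $\alpha\neq1$, and every phase listed in \cite[Example 1.3]{Wan}.
\end{example}

\subsection{Strategies and novelties}
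In polar coordinates, $u\mapsto H^{(u)}f(x)$ is a one-dimensional Fourier transform of spherical means of $f$. For $n\ge2$ and $p\ge2$, Plancherel's theorem and the decay of $\widehat{\Omega\,d\sigma}$ therefore suffice, and the curvature of $\g$ plays no role. The remaining cases need other arguments.

\begin{itemize}
\item \emph{The line.} The proofs in \cite{SW,YL,GRY} rest on decay at a single spatial scale. For general $\g\in\U$ and $n=1$ there is no such decay (Remark \ref{exp}). We use instead that two \emph{different} scales are transversal, so that they are rarely large at the same point $(x,u)$. A truncation argument then bounds $N_\la$ by the large values of the individual scales, up to a bilinear error. The view of $N_\la$ as a splitting into a $V_1$ part and a bounded part comes from Pisier and Xu \cite{PX}. The bilinear estimate is proved by H\"ormander's $T^*T$ method \cite{Ho}. We count large values by the Hal\'asz--Montgomery duality argument \cite{Mo}; compare the size estimate of Lacey and Thiele \cite{LT}.
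\item \emph{The endpoint.} We make a Calder\'on--Zygmund decomposition in $L^p$ and estimate the bad part with a larger exponent, following Fefferman \cite{Fe70}, Christ \cite{Ch} and Tao \cite{Tao}. The point is to gain $2^{-\e s}$ for bad cubes that are $2^s$ times smaller than the kernel. For $n\ge2$ the gain comes from a refined Sobolev embedding. For $n=1$ we also need the transversality above, and an $L^4$ argument in the spirit of Fefferman \cite{Fe73}. Condition \eqref{third} enters only in that $L^4$ argument.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{S2} contains the basic decomposition and a square-function estimate. Section \ref{S3} reduces Theorems \ref{T1} and \ref{T2} to Propositions \ref{P1} and \ref{P2}. Section \ref{S4} develops the transversality argument. The two propositions are proved in Sections \ref{S5} and \ref{S6}, apart from one lemma, which occupies Section \ref{S7}. Theorem \ref{T3} is proved in Section \ref{S8}.

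\subsection{Notation}
Implicit constants may depend on $n$, $\Omega$, the exponents, and the data in \eqref{U0}, \eqref{curv} and \eqref{third}. The constant $\e>0$ may change from line to line. We write $M$ for the Hardy--Littlewood maximal operator, $5R$ for the concentric dilate of a cube $R$, and
\[
\av{g}_{x,k}:=2^{-kn}\int_{|y-x|\le2^{k+1}}g(y)\,dy .
\]
Fix $0\le\psi\in C_c^\infty((1/2,2))$ with $\sum_k\psi(2^{-k}s)=1$ for $s>0$. Fix also a smooth even function $\chi$, non-increasing on $[0,\infty)$, with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$. Put $\chi_0=\chi$ and $I_0=[-2,2]$, and for $l\ge1$ put
\[
\chi_l(v)=\chi(2^{-l}v)-\chi(2^{1-l}v),\qquad I_l=\{v\in\R:2^{l-1}\le|v|\le2^{l+1}\}.
\]

\section{Preliminaries}\label{S2}
In this section $n\ge1$ and $\g\in\U_0$.

\subsection{Estimates on $\g$}
Let $\g_k=\g(2^k)$ and $\phi_k(s)=\g(2^ks)/\g_k$. Integrating $(\log\g)'(s)\sim1/s$ gives $\alpha_0,\alpha_1>0$ such that
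\begin{equation}\label{lac}
2^{\alpha_0m}\le\g_{k+m}/\g_k\le2^{\alpha_1m}\qquad(m\ge0).
\end{equation}
On $[1/4,4]$ we have $\phi_k\sim1$, $\phi_k'\sim1$ and $|\phi_k^{(j)}|\les1$ for $j\le n+10$, uniformly in $k$. If $\g\in\U$, then $|\phi_k''|\sim1$ there. If \eqref{third} holds, there is $k_1$ such that
\begin{equation}\label{third2}
|(\phi_k''/\phi_k')'|\sim1\quad\text{on }[1/4,4]\text{ whenever }|k|>k_1 .
\end{equation}
The phase $\phi_k$ satisfies \eqref{U0}, and \eqref{curv} if $\g$ does, with the same constants as $\g$. By dilation we may therefore move any given scale $k$ to $0$ and assume $\g_0=1$.

\subsection{Variations and jumps}
For $1\le q,r<\infty$, the definitions give
\begin{equation}\label{jv}
\begin{gathered}
N_{\la+\la'}(F+G)\le N_\la(F)+N_{\la'}(G),\qquad \la^qN_\la(F)\le V_q(F)^q,\\
V_r(F)^r\les\sum_{L\in\Z}2^{-L}N_{2^{-L/r}}(F).
\end{gathered}
\end{equation}
For $F\in C^1(\R)$ we also have
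\begin{equation}\label{sob}
V_q(F)\les\|F\|_q+\|F'\|_q .
\end{equation}
Indeed, the increments inside an interval $J=[j,j+1)$ have total size at most $\int_J|F'|$. At most two other increments have an endpoint in $J$, and $\sup_J|F|\le\int_J(|F|+|F'|)$.

\subsection{A decomposition of $H^{(u)}f$}
Let $H_k^{(u)}$ be the operator obtained from $H^{(u)}$ by inserting the factor $\psi(2^{-k}|t|)$. For Schwartz $f$ we have $H^{(u)}f=\sum_kH_k^{(u)}f$ pointwise, and $V_r$ and $N_\la$ are lower semicontinuous under pointwise limits. By Fatou's lemma we may restrict $k$ to a finite interval $\K\subset\Z$, provided our bounds do not depend on $\K$. We do so until Section \ref{S8}. All operators are then defined on locally integrable functions.

Put $a_k(t)=\psi(|t|)K(t)\,(1,i\phi_k(|t|))\in\mathbb C^2$ and
\[
A_kf(x,v):=\int f(x-2^kt)e^{iv\phi_k(|t|)}a_k(t)\,dt .
\]
Thus $A_kf(x,\cdot)=(h_k,h_k')$, where $h_k(v)=H_k^{(v/\g_k)}f(x)$. The kernel of $A_k$ has integral zero for every $v$. Polar coordinates, the substitution $\tau=\phi_k(|t|)$ and the Hausdorff--Young inequality give
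\begin{equation}\label{HY}
\|A_kf(x,\cdot)\|_{L^{q'}(\R)}\les\av{|f|^q}_{x,k}^{1/q},\qquad1\le q\le2 .
\end{equation}
For a sequence $\mathbf f=(f_k)_{k\in\K}$ and integers $l,L\ge0$, define
\begin{gather*}
H\mathbf f(x,u)=\sum_kH_k^{(u)}f_k(x),\qquad T_l\mathbf f(x,u)=\sum_k\chi_l(\g_ku)H_k^{(u)}f_k(x),\\
T^{>L}=\sum_{l>L}T_l,\qquad G_{l,q}\mathbf f(x)=\Big(\sum_k\int_{I_l}|A_kf_k(x,v)|^q\,dv\Big)^{1/q}.
\end{gather*}
Then $H=\sum_{l\ge0}T_l$. We write $f$ in place of $\mathbf f$ when all $f_k$ equal $f$. If $l\ge1$, then by \eqref{lac} only $O(1)$ terms of $T_l$ are nonzero at a given $u$. Hence \eqref{sob} yields
\begin{equation}\label{VG}
V_q(T_l\mathbf f)\les G_{l,q}\mathbf f\quad(l\ge1),\qquad V_1(T_0\mathbf f)\les G_{0,1}\mathbf f .
\end{equation}

\subsection{A square-function estimate}
The multiplier of $A_k$ is $m_k(2^k\xi,v)$, where
\[
m_k(\xi,v)=\int_0^\infty e^{iv\phi_k(s)}\,\widehat{\Omega\,d\sigma}(s\xi)\,\psi(s)(1,i\phi_k(s))\frac{ds}s .
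\]
Since $|\widehat{\Omega\,d\sigma}(\xi)|\les(1+|\xi|)^{-(n-1)/2}$, Plancherel's theorem in $v$ gives
\begin{equation}\label{m1}
\int_\R|m_k(\xi,v)|^2dv\les(1+|\xi|)^{1-n}.
\end{equation}
For a large constant $C_*$ we also have
\begin{equation}\label{m2}
|m_k(\xi,v)|\les\min(1,|\xi|)(2^l+|\xi|)^{-n-2}\quad\text{if }v\in I_l,\ |\xi|\notin(2^l/C_*,C_*2^l).
\end{equation}
This follows by integrating by parts in $\int e^{iv\phi_k(|t|)-it\cdot\xi}a_k(t)dt$. When $|\xi|\le1$, one first uses the cancellation to replace $e^{-it\cdot\xi}$ by $e^{-it\cdot\xi}-1$; if also $l=0$, this step alone suffices.

\begin{lemma}\label{Lsq}
For $l\ge0$ and $2\le p<\infty$,
\[
\|G_{l,2}f\|_2\les2^{-l(n-1)/2}\|f\|_2,\qquad\|G_{l,2}f\|_p\les(l+1)2^{-l(n-1)/p}\|f\|_p .
\]
\end{lemma}
\begin{proof}
By \eqref{m1} and \eqref{m2}, $\sum_k\int_{I_l}|m_k(2^k\xi,v)|^2dv\les2^{-l(n-1)}$. This proves the first bound. Regard $\mathcal Af(x)=(A_kf(x,\cdot))_k$ as an element of $\ell^2(L^2(I_l))$, and set
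\[
\mathcal A^\#f(x)=\sup_{Q\ni x}\frac1{|Q|^2}\int_Q\int_Q\|\mathcal Af(y)-\mathcal Af(z)\|\,dy\,dz .
\]
This sublinear operator is at most $2M(G_{l,2}f)$, and it dominates the sharp function of $G_{l,2}f$. Let $\|f\|_\infty\le1$, and let $Q$ have side length about $2^j$. On $Q$ the components with $k\le j$ depend only on $f\one_{CQ}$, so they contribute $O(1)$ by the $L^2$ bound. For $k>j$ and $y,z\in Q$, estimate \eqref{HY} and the smoothness of the kernel give
\[
\|A_kf(y,\cdot)-A_kf(z,\cdot)\|_{L^2(I_l)}\les\min(1,2^{j-k+2l}).
\]
Hence $\|\mathcal A^\#f\|_\infty\les l+1$. Interpolation and the Fefferman--Stein inequality $\|h\|_p\les\|h^\#\|_p$ \cite{FS} give the second bound.
\end{proof}

As in \cite{GRY,Wan}, we compare the non-oscillatory part with a truncated singular integral. Let
\[
Sf(x,u)=\sum_{k:\ \g_k|u|\le1}H_k^{(0)}f(x).
\]
We use the following result of Jones, Seeger and Wright \cite[Theorem 1.2 and Lemma 2.1]{JSW}. Let $\nu$ be a compactly supported finite measure with $\hat\nu(0)=0$ and $|\hat\nu(\xi)|\les|\xi|^{-\e}$, and let $\nu_k$ be its dyadic dilates. Then the family $(\sum_{k\ge m}f*\nu_k)_{m\in\Z}$ satisfies $L^p$ bounds for $\la N_\la^{1/2}$, uniformly in $\la$, and for $V_r$, whenever $1<p<\infty$ and $r>2$. Taking $d\nu=\psi(|t|)K(t)dt$, we get
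\begin{equation}\label{JSW}
\sup_{\la>0}\|\la N_\la(Sf)^{1/2}\|_p+\|V_r(Sf)\|_p\les\|f\|_p\qquad(1<p<\infty,\ r>2).
\end{equation}

\begin{lemma}\label{L0}
We have $|T_0f-Sf|\les Mf$ and $V_2(T_0f-Sf)\les G_{0,2}f$.
\end{lemma}
\begin{proof}
The difference equals $\sum_kD_k(\g_ku)$, where $D_k(v)=\chi(v)h_k(v)-\one_{|v|\le1}h_k(0)$. Since $|D_k(v)|\les|v|\one_{|v|\le2}Mf(x)$, the first bound follows from \eqref{lac}. For $j\ge0$ let $D_{k,j}(v)=D_k(v)\one_{2^{-j}<|v|\le2^{1-j}}$. By the Cauchy--Schwarz inequality, $V_1(D_{k,j})\les2^{-j/2}\|A_kf(x,\cdot)\|_{L^2(I_0)}$. For fixed $j$ the functions $D_{k,j}(\g_k\,\cdot)$ have boundedly overlapping supports, so the $2$-variation of their sum is $O(2^{-j/2}G_{0,2}f(x))$. Now sum in $j$.
\end{proof}

\section{Reduction of the variational inequalities}\label{S3}
The first proposition is a restricted jump inequality on the line.

\begin{prop}\label{P1}
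Let $n=1$, $\g\in\U$, $|f|\le\one_E$ with $|E|<\infty$, and $0<\la\le1$. For $1\le q<\infty$ and $\eta>0$,
\begin{align}
\|N_\la(Hf)\|_q&\les_q\la^{-2}\log^4(2/\la)\,|E|^{1/q},\label{P1a}\\
|\{N_\la(Hf)\ne0\}|&\les_\eta\la^{-1-\eta}|E|.\label{P1b}
\end{align}
\end{prop}

The second concerns the bad part of a Calder\'on--Zygmund decomposition. Given $p$, call $b$ a \emph{block of level $m$} if
\[
\int_Qb=0\quad\text{and}\quad\int_Q|b|^p\le|Q|
\]
for every dyadic cube $Q$ of side length $2^m$. Let $\m(b)$ be the total measure of those $Q$ on which $b$ does not vanish almost everywhere. Then $\|b\|_1\le\m(b)$ and $\|b\|_p^p\le\m(b)$.

\begin{prop}\label{P2}
Let $n$ and $\g$ be as in Theorem \ref{T2}, let $p>1$, and let $r=p'/n$. Assume $r\ge2$ if $n\ge2$, and $r>2$ if $n=1$. There are $C,\e>0$ with the following property. Let $s\ge1$ be an integer, let $b_k$ be a block of level $k-s$ for each $k\in\K$, and put $\m=\sum_k\m(b_k)$. If $n=1$, assume that $b_k=0$ for $|k|\le k_1$. Then
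\[
|\{V_r(H\mathbf b)>C2^{-\e s}\}|\les2^{-\e s}\m .
\]
\end{prop}

We first deduce the main results from these propositions.

\begin{proof}[Proof of Theorem \ref{T1} for $n\ge2$ and $p\ge2$]
By \eqref{VG} and Lemmas \ref{Lsq} and \ref{L0},
\[
\|V_2(Hf-Sf)\|_p\les\sum_{l\ge0}\|G_{l,2}f\|_p\les\|f\|_p .
\]
Together with \eqref{JSW}, this proves \eqref{strong} and the first line of \eqref{jump} for $p\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for $n=1$]
Fix $r>2$. By the Marcinkiewicz theorem, it suffices to prove restricted weak type $(p,p)$ for every $p\in(r',\infty)$. Let $|f|\le\one_E$ and write $N_\la=N_\la(Hf)$.

Since $Hf$ is continuous in $u$, an increment of size $d>2$ contains at least $d/2$ successive increments of size greater than $1$. So the increments larger than $2$ in any partition add up to at most $2N_1$, and
\[
V_r(Hf)\les N_1+\Big(\sum_{j\ge0}2^{-jr}N_{2^{-j}}\Big)^{1/r}.
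\]
For $p\ge r$, estimate \eqref{P1a} with $q=p$ and $q=p/r$ gives $\|V_r(Hf)\|_p\les|E|^{1/p}$.

Now let $r'<p<r$. For $\alpha\ge1$ we already have $|\{V_r(Hf)>\alpha\}|\les\alpha^{-r}|E|\le\alpha^{-p}|E|$. For $\alpha<1$ put $\rho=\alpha^{r'}$. Where $N_\rho=0$ we have $V_r(Hf)^r\les\sum_{j\ge1}(2^{-j}\rho)^rN_{2^{-j}\rho}$. By \eqref{P1b}, and \eqref{P1a} with $q=1$,
\[
|\{V_r(Hf)>\alpha\}|\les\big(\rho^{-1-\eta}+\alpha^{-r}\rho^{r-2-\eta}\big)|E|=2\alpha^{-r'(1+\eta)}|E| .
\]
This is $O(\alpha^{-p}|E|)$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $r=p'/n$. By homogeneity it suffices to show that $|\{V_r(Hf)>C\}|\les\|f\|_p^p$ for some constant $C$. Let $Q$ range over the maximal dyadic cubes with $\int_Q|f|^p>|Q|$. Put $b_Q=(f-|Q|^{-1}\int_Qf)\one_Q$, $b=\sum_Qb_Q$ and $g=f-b$. Then
\[
\sum_Q|Q|\le\|f\|_p^p,\qquad\|b_Q\|_p^p\les|Q|,\qquad\|g\|_2^2\les\|f\|_p^p .
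\]
The $L^2$ bound proved above handles $g$. If $n=1$, then \eqref{sob} and \eqref{HY} bound the $r$-variation of $H_k^{(u)}b(x)$ by $C\av{|b|^p}_{x,k}^{1/p}$, whose $L^p$ norm is $O(\|f\|_p)$. So in that case we may discard the terms with $|k|\le k_1$ from $Hb$.

Let $B_m$ be the sum of those $b_Q$ for which $Q$ has side length $2^m$. For $x\notin\bigcup5Q$, the supports of the kernels give
\[
Hb(x,u)=\sum_{s\ge1}\sum_kH_k^{(u)}B_{k-s}(x).
\]
Each $B_m$ is a fixed multiple of a block of level $m$, and $\sum_m\m(B_m)\le\|f\|_p^p$. Apply Proposition \ref{P2} for each $s$, and sum the geometric series.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1} and of \eqref{jump}]
Let $n\ge2$. For $(nr)'<p<2$, estimate \eqref{strong} follows by interpolating between Theorem \ref{T2} and the $L^2$ bound. Next,
\[
\la N_\la(Hf)^{1/2}\le\la N_{\la/2}(Hg)^{1/2}+2V_2(Hb),
\]
so the preceding proof with $r=2$ gives the second line of \eqref{jump}. The first line for $p_n<p<2$ follows from the usual proof of the Marcinkiewicz theorem. That proof applies because of the first inequality in \eqref{jv} and the uniformity in $\la$.
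\end{proof}

\section{Transversality between scales in dimension one}\label{S4}
In this section and the next, $n=1$ and $\g\in\U$. We fix a large integer $k_0$, depending only on the constants in \eqref{U0} and \eqref{curv}.

\begin{remark}\label{exp}
There is $\g\in\U$ with $\g(s)=e^s+c$ on $[1/2,2]$. To construct it, prescribe $s\g''(s)/\g'(s)$ to be smooth, positive, equal to $s$ on $[1/2,2]$, and constant near $0$ and $\infty$. Let $K(t)=1/t$ and $f(y)=\exp(-iUe^{-y})\one_{[-3,0]}(y)$. For $0\le x\le1/2$ and $u=Ue^{-x}$ we get $|H_0^{(u)}f(x)|=\int\psi(t)\,dt/t$. Thus the norm of $f\mapsto\sup_{U/2\le u\le U}|H_0^{(u)}f|$ does not tend to zero on any $L^p$ as $U\to\infty$. The local smoothing approach discussed in \cite{Wan} therefore cannot cover the whole class $\U$.
\end{remark}

\subsection{Counting jumps}
Given $\mathbf f$, put $w_k(x,u)=|A_kf_k(x,\g_ku)|$. For $\mu>0$ and $\Theta\ge1$, let $W_k(x)$ be the set of $u$ such that $\g_k|u|>1$, $w_k(x,u)>\mu$, and some $k'\in\K$ satisfies
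\[
|k'-k|\ge k_0,\qquad\g_{k'}|u|>\Theta,\qquad w_{k'}(x,u)>\mu .
\]
We define a main term and an error term by
\begin{align*}
\M_{\mu,\Theta}(x)&=\sum_k\int_{\{|v|>\Theta,\ |A_kf_k(x,v)|>\mu\}}|A_kf_k(x,v)|\,dv,\\
\E_{\mu,\Theta}(x)&=\sum_k\int_{W_k(x)}w_k(x,u)\,\g_k\,du .
\end{align*}

\begin{lemma}\label{Lcount}
For every $\kappa\ge1$ there is $c\in(0,1)$ such that, for all $\la>0$ and $L\ge0$,
\[
\la N_\la(T^{>L}\mathbf f)\les\M_{\mu_0,2^L}+\sum_{j\ge1}\E_{\mu_j,2^{L+\kappa j}},\qquad\text{where }\mu_j=c2^{-j}\la .
\]
\end{lemma}
\begin{proof}
Put $C_0=\kappa/\alpha_0+2k_0$ and $c=1/(8C_0)$. Fix $x$ and write $T^{>L}\mathbf f=\sum_kF_k$, where $F_k(u)=(1-\chi(2^{-L}\g_ku))H_k^{(u)}f_k(x)$. With $\tilde w_k=w_k\one_{\g_k|u|>2^L}$ we have $|F_k|\le\tilde w_k$ and $|F_k'|\les\g_k\tilde w_k$.

Let $\pi_\mu$ be the nearest-point projection of $\mathbb C$ onto $\{|z|\le\mu\}$; it is $1$-Lipschitz. Then $\sum_kF_k=\sum_{j\ge0}F^j$, where
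\[
F^0=\sum_k(F_k-\pi_{\mu_0}F_k),\qquad F^j=\sum_k(\pi_{\mu_{j-1}}F_k-\pi_{\mu_j}F_k)\quad(j\ge1).
\]
The derivative of a locally Lipschitz function vanishes almost everywhere on its zero set. Hence, almost everywhere,
\[
|(F^j)'|\les\sum_k\g_k\tilde w_k\one_{\tilde w_k>\mu_j}\qquad(j\ge0).
\]
For $j\ge1$ we also have $|F^j|\le\mu_j\nu_j$, where $\nu_j(u)=\#\{k:\tilde w_k(u)>\mu_j\}$. Set
\[
\tilde F=F^0+\sum_{j\ge1}\big(F^j-\pi_{C_0j\mu_j}F^j\big).
\]
The $j$th term vanishes unless $\nu_j>C_0j$; in particular the sum is finite. Moreover $|\sum_kF_k-\tilde F|\le\sum_{j\ge1}C_0j\mu_j=\la/4$. Therefore
\[
\la N_\la(T^{>L}\mathbf f)\le2V_1(\tilde F)\les\M_{\mu_0,2^L}+\sum_{j\ge1}\sum_k\int_{\{\tilde w_k>\mu_j,\ \nu_j>C_0j\}}w_k\g_k\,du .
\]
By \eqref{lac}, at most $\kappa j/\alpha_0+1$ indices $k'$ satisfy $2^L<\g_{k'}|u|\le2^{L+\kappa j}$. At most $2k_0-1$ satisfy $|k'-k|<k_0$. So if $\nu_j(u)>C_0j$, some index counted by $\nu_j(u)$ is of neither kind. The last domain of integration is thus contained in the set $W_k(x)$ with parameters $\mu_j$ and $2^{L+\kappa j}$.
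\end{proof}

\subsection{A bilinear estimate}
Call $a$ an \emph{amplitude} if it is supported in $\{1/2\le|t|\le2\}$ and $\|a\|_{C^3}\les1$. Put
\[
B_k^af(x,u)=\int f(x-2^kt)e^{iu\g_k\phi_k(|t|)}a(t)\,dt .
\]

\begin{lemma}\label{Lbil}
Let $a,\tilde a$ be amplitudes, $|k-k'|\ge k_0$ and $U>0$. If $\av{|g|^2}_{x,k'}\le D$ for all $x$, then
\[
\int_{U\le|u|\le2U}\int_\R|B_k^af|^2|B_{k'}^{\tilde a}g|^2\,dx\,du\les\frac{D\,\|f\|_2^2}{U\g_k\g_{k'}} .
\]
\end{lemma}
\begin{proof}
Let $R$ be an interval of length $2^{\min(k,k')}$ with centre $x_0$. We prove
\begin{equation}\label{loc}
\int_{U\le|u|\le2U}\int_R|B_k^af|^2|B_{k'}^{\tilde a}g|^2\,dx\,du\les\frac{|R|}{U\g_k\g_{k'}}\av{|f|^2}_{x_0,k+1}\av{|g|^2}_{x_0,k'+1}.
\end{equation}
Summing over a partition of $\R$ into such intervals gives the lemma. Since \eqref{loc} is symmetric, we may assume $\delta:=2^{k-k'}\le2^{-k_0}$. We may also assume that each amplitude is supported on one side of the origin.

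Write $x=x_0+2^k\zeta$, $u=U\omega$, $\beta=U\g_k$ and $\beta'=U\g_{k'}$. The product $B_k^af\cdot B_{k'}^{\tilde a}g$ is the image of $f(x_0+2^ky)g(x_0+2^{k'}z)$, restricted to $|y|,|z|\le3$, under the operator $\mathcal T$ with kernel
\[
e^{i\omega[\beta\phi_k(|\zeta-y|)+\beta'\phi_{k'}(|\delta\zeta-z|)]}a(\zeta-y)\tilde a(\delta\zeta-z)\rho(\zeta,\omega).
\]
Here $\rho$ is a smooth cutoff supported in $\{|\zeta|\le1,\ 1/2\le|\omega|\le3\}$ and equal to $1$ on the region of integration. As $dx\,du=|R|U\,d\zeta\,d\omega$, it suffices to show that $\|\mathcal T\|_{L^2\to L^2}^2\les(\beta\beta')^{-1}$.

The kernel of $\mathcal T^*\mathcal T$ is an integral in $(\zeta,\omega)$ with phase $\omega(\Psi_1+\Psi_2)(\zeta)$, where
\begin{align*}
\Psi_1(\zeta)&=\beta\big(\phi_k(|\zeta-y|)-\phi_k(|\zeta-y'|)\big),\\
\Psi_2(\zeta)&=\beta'\big(\phi_{k'}(|\delta\zeta-z|)-\phi_{k'}(|\delta\zeta-z'|)\big).
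\end{align*}
Put $X=\beta|y-y'|$ and $Y=\beta'|z-z'|$. On the support of the integrand, the mean value theorem and \eqref{curv} give
\[
|\Psi_1|\sim|\Psi_1'|\sim X,\qquad|\Psi_2|\sim Y,\qquad|\Psi_2'|\les\delta Y .
\]
All derivatives of the phase of order at most $4$ are $O(X+Y)$. If $Y\ge CX$ with $C$ large, then $|\Psi_1+\Psi_2|\gtrsim X+Y$. Otherwise $|\Psi_1'+\Psi_2'|\gtrsim X+Y$, because $k_0$ is large. In both cases the gradient of the phase has size $\gtrsim X+Y$. Three integrations by parts bound the kernel by $C(1+X+Y)^{-3}$, and Schur's test finishes the proof.
\end{proof}

\begin{lemma}\label{Lerr}
Let $\mu>0$ and $\Theta\ge1$. Suppose that functions $g_k$ satisfy $\av{|g_k|^2}_{x,k}\le D$ for all $x,k$, and that $|A_kf_k(x,v)|\le2|A_kg_k(x,v)|$ whenever $|v|>1$ and $|A_kf_k(x,v)|>\mu$. Then
\[
\int\E_{\mu,\Theta}\,dx\les\frac D{\mu^3\Theta}\sum_k\|g_k\|_2^2 .
\]
\end{lemma}
\begin{proof}
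We estimate the $k$th summand, and may assume $k=0$ and $\g_0=1$. For $l\ge0$ define a seminorm by
\[
[F]_l^2=\sum_{|k'|\ge k_0}\iint_{\{2^l<|u|\le2^{l+1},\ \g_{k'}|u|>\Theta\}}|F(x,u)|^2|A_{k'}g_{k'}(x,\g_{k'}u)|^2\,dx\,du .
\]
On $W_0(x)$ we have $w_0\le\mu^{-3}w_0^2w_{k'}^2$ for an admissible $k'$. Thus it suffices to show that $\sum_l[B_0^ag_0]_l^2\les D\Theta^{-1}\|g_0\|_2^2$ when $a$ is a component of $a_0$.

For every amplitude $\tilde a$, Lemma \ref{Lbil} and \eqref{lac} give
\begin{equation}\label{semi}
[B_0^{\tilde a}h]_l^2\les\sum_{k':\ 2^{l+1}\g_{k'}>\Theta}\frac{D\|h\|_2^2}{2^l\g_{k'}}\les\frac D\Theta\|h\|_2^2 .
\end{equation}
With $\varphi(t)=\phi_0(|t|)$, integration by parts gives
\[
B_0^ah=\frac1{iu}\big(B_0^{a/\varphi'}(h')-B_0^{(a/\varphi')'}h\big),\qquad B_0^a(h')=iuB_0^{a\varphi'}h+B_0^{a'}h .
\]
Decompose $g_0=\sum_{m\ge0}g^m$ orthogonally, where $g^0$ has frequencies $|\xi|<1$ and $g^m$ has frequencies $2^{m-1}\le|\xi|<2^m$. For $m\le l$ use the first identity with $h=g^m$. For $m>l$ use the second with $h'=g^m$ and $\|h\|_2\les2^{-m}\|g^m\|_2$. By \eqref{semi},
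\[
[B_0^ag^m]_l\les(D/\Theta)^{1/2}2^{-|l-m|}\|g^m\|_2 .
\]
Sum in $m$ and apply Young's inequality in $\ell^2$.
\end{proof}

\section{Jump estimates in dimension one: proof of Proposition \ref{P1}}\label{S5}
The main term in Lemma \ref{Lcount} is controlled by the following count of large values. For a dyadic interval $R$ write $|R|=2^{k(R)}$.

\begin{lemma}\label{Llarge}
Let $f\in L^2(\R)$, $\mu>0$ and $\Lambda\ge1$. For each $R$ in a family of dyadic intervals, let $x_R\in R$, and let $U_R\subset\{|v|\ge\Lambda\}$ be measurable with $|U_R|\le\Lambda^{1/4}$. If $|A_{k(R)}f(x_R,v)|>\mu$ for all $R$ and all $v\in U_R$, then
\[
\Sigma:=\sum_R|R||U_R|\les\mu^{-2}\|f\|_2^2 .
\]
\end{lemma}

\subsection{Proof of Proposition \ref{P1} from Lemma \ref{Llarge}}
We use a standard fact about Carleson sequences. Suppose $c_R\ge0$, $\sum_Rc_R|R|\le B|E|$, and $\sum_{R\subset R_0}c_R|R|\le B|R_0|$ for all dyadic $R_0$. Then
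\begin{equation}\label{carl}
\Big\|\sum_Rc_R\one_R\Big\|_q\les_qB|E|^{1/q},\qquad1\le q<\infty .
\end{equation}
For integer $q$, the $q$th power of the left side is at most $q!\sum_{R_1\supset\dots\supset R_q}c_{R_1}\cdots c_{R_q}|R_q|\le q!B^q|E|$. H\"older's inequality gives the other values of $q$.

Fix $q$, and take $\kappa=12q$ and $\mu_j=c2^{-j}\la$ in Lemma \ref{Lcount}. Let $L$ be the least positive integer with $2^L\ge C\mu_0^{-\kappa}$, where $C$ is large. Then $L\les\log(2/\la)$.

\smallskip
\emph{The main term.} For $\mu\ge\mu_0$ let
\[
c_R=\sup_{x\in R}|\{v:|v|>2^L,\ |A_{k(R)}f(x,v)|>\mu\}| .
\]
By \eqref{HY} we have $c_R\les\mu_0^{-2}$, so $c_R\le2^{L/4}$. Apply Lemma \ref{Llarge} with $\Lambda=2^L$ to $f$ and, for the intervals inside $R_0$, to $f\one_{5R_0}$. This verifies the hypotheses of \eqref{carl} with $B\les\mu^{-2}$. Multiplying by $\mu$ and summing over $\mu=\mu_0,2\mu_0,4\mu_0,\dots$, we obtain
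\begin{equation}\label{mainq}
\|\M_{\mu_0,2^L}\|_q\les\la^{-1}|E|^{1/q}.
\end{equation}

\emph{The error terms.} Let $\mu=\mu_j$ and $\Theta=2^{L+\kappa j}\ge\mu^{-12q}$. Let $\mathcal R$ be the family of dyadic $R$ such that $|A_{k(R)}f(x,v)|>\mu$ for some $x\in R$ and $|v|>1$. Since $|\partial_vA_kf|\les1$, the lower bound $\mu/2$ persists on an interval in $\{|v|>1\}$ whose length is a small multiple of $\mu$. Lemma \ref{Llarge} with $\Lambda=1$ then verifies the hypotheses of \eqref{carl} for $c_R=\one_{R\in\mathcal R}$, with $B\les\mu^{-3}$.

By \eqref{HY} we have $\E_{\mu,\Theta}\les\mu^{-1}\sum_{R\in\mathcal R}\one_R$. Hence
\[
\int\E_{\mu,\Theta}^{2q-1}\les\mu^{-4(2q-1)}|E| .
\]
Let $g_k$ be the restriction of $f$ to the union of the intervals $5R$ with $R\in\mathcal R$ and $k(R)=k$. Then $A_kf=A_kg_k$ wherever $|v|>1$ and $|A_kf|>\mu$, and $\sum_k\|g_k\|_2^2\les\mu^{-3}|E|$. Lemma \ref{Lerr} with $D\les1$ gives $\int\E_{\mu,\Theta}\les\mu^{12q-6}|E|$. By the Cauchy--Schwarz inequality, $\int\E_{\mu,\Theta}^q\les\mu^{2q-1}|E|\le\mu^q|E|$. Consequently
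\begin{equation}\label{errq}
\Big\|\sum_{j\ge1}\E_{\mu_j,2^{L+\kappa j}}\Big\|_q\les\la|E|^{1/q}.
\end{equation}

\emph{Conclusion.} Put $Pf=\sum_{l=0}^LT_lf-Sf$, so that
\[
N_{3\la}(Hf)\le N_\la(Sf)+N_\la(Pf)+N_\la(T^{>L}f).
\]
By \eqref{VG} and Lemmas \ref{Lsq} and \ref{L0}, $\|V_2(Pf)\|_{2q}\les L^2|E|^{1/(2q)}$. Now \eqref{P1a} follows from \eqref{JSW}, Lemma \ref{Lcount}, \eqref{mainq} and \eqref{errq}.

For \eqref{P1b} take $q=1$. By \eqref{JSW} with $p=1+\eta$, we have $|\{N_\la(Sf)\ne0\}|\les\la^{-1-\eta}|E|$. Since $|Pf|\les L\,Mf$ and $|A_kf|\les Mf$, both $N_\la(Pf)$ and $\M_{\mu_0,2^L}$ vanish outside a set of measure $O(L\la^{-1}|E|)$. Where $\M_{\mu_0,2^L}=0$ and $N_\la(T^{>L}f)\ne0$, the sum in \eqref{errq} is $\gtrsim\la$. This happens on a set of measure $O(|E|)$, and \eqref{P1b} follows. \qed

\subsection{Proof of Lemma \ref{Llarge}}
We may assume that the family is finite. For $v\in U_R$ and $k=k(R)$, choose measurably a unit vector $\theta=\theta(R,v)\in\mathbb C^2$ such that the function
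\[
\varphi_{R,v}(y)=2^{-k}e^{iv\phi_k(|t|)}\,\theta\cdot a_k(t),\qquad t=2^{-k}(x_R-y),
\]
satisfies $\int f\varphi_{R,v}>\mu$. Put $h_R=\int_{U_R}\varphi_{R,v}\,dv$. Then $\mu\Sigma\le\|f\|_2\|\sum_R|R|h_R\|_2$, so it suffices to prove
\begin{equation}\label{gram}
\sum_{R,R'}|R||R'||\langle h_R,h_{R'}\rangle|\les\Sigma .
\end{equation}
Each $h_R$ is supported in $5R$, and $\|h_R\|_2^2\les|U_R|/|R|$ by \eqref{HY} and duality. So the pairs with $|k(R)-k(R')|<k_0$ contribute $O(\Sigma)$.

Now let $k=k(R)$ and $k'=k(R')\le k-k_0$. Let $v\in U_R$ and $v'\in U_{R'}$, and put $\delta=2^{k'-k}$ and $\omega=\delta|v|$. We claim that
\begin{equation}\label{corr}
|\langle\varphi_{R,v},\varphi_{R',v'}\rangle|\les2^{-k}\min\big(\omega,(\Lambda+\omega)^{-1/2}\big).
\end{equation}
With $t_0=2^{-k}(x_R-x_{R'})$, the inner product equals
\[
2^{-k}\int e^{iv\phi_k(|t_0+\delta t|)}\,\theta\cdot a_k(t_0+\delta t)\ e^{-iv'\phi_{k'}(|t|)}\,\overline{\theta'\cdot a_{k'}(t)}\,dt .
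\]
The factor belonging to $R'$ has integral zero, and the factor belonging to $R$ has Lipschitz constant $O(\omega)$. This gives the bound $\omega$. For the other bound, note that the integration runs over at most four intervals. If $\omega>C|v'|$ with $C$ large, the phase has first derivative $\gtrsim\omega$ and second derivative $O(\omega)$, so the integral is $O(\omega^{-1})$. If $\omega\le C|v'|$, the second derivative of $v\phi_k(|t_0+\delta t|)$ is $O(\delta|v'|)$. By \eqref{curv}, the full phase then has second derivative of size $\gtrsim|v'|$, and van der Corput's lemma gives $O(|v'|^{-1/2})$. This proves \eqref{corr}.

Fix $R$ and $v$. For each $k'$, the intervals $R'$ of length $2^{k'}$ with $5R'\cap5R\ne\emptyset$ have total length $O(2^k)$. As $k'$ varies, $\omega$ runs through a geometric progression. Hence
\[
\sum_{k(R')\le k-k_0}|R'|\int_{U_{R'}}|\langle\varphi_{R,v},\varphi_{R',v'}\rangle|\,dv'\les\Lambda^{1/4}\cdot\Lambda^{-1/2}\log(2\Lambda)\les1 .
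\]
Integrating over $v\in U_R$, multiplying by $|R|$ and summing in $R$ proves \eqref{gram}. \qed

\section{The endpoint estimate: proof of Proposition \ref{P2}}\label{S6}
We keep the assumptions of Proposition \ref{P2}. The cancellation of $b_k$ and the smoothness of the kernel of $A_k$ give
\begin{equation}\label{canc}
|A_kb_k(x,v)|\les2^{-s}(1+|v|)\av{|b_k|}_{x,k+n}.
\end{equation}
By \eqref{VG}, $\|V_1(T_0\mathbf b)\|_1\les2^{-s}\m$. It therefore suffices to prove the proposition with $T^{>0}\mathbf b$ in place of $H\mathbf b$. We use two lemmas.

\begin{lemma}\label{LZ}
Let $p<q\le2$. Define
\[
Y_{k,l}(x)=2^{l(1/r-1/q')}\|A_kb_k(x,\cdot)\|_{L^{q'}(I_l)},\quad X_l=\Big(\sum_kY_{k,l}^q\Big)^{1/q},\quad Z=\sum_{l\ge1}X_l^q .
\]
Then $\int Z\,dx\les2^{-\e_1s}\m$ for some $\e_1>0$.
\end{lemma}

\begin{lemma}\label{L4}
If $n=1$, then $\sum_k\iint|A_kb_k|^r\,dx\,dv\les2^{-\e s}\m$.
\end{lemma}

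Throughout this section $\la_L=2^{-L/r}$ for $L\in\Z$.

\subsection{Case 1: $n\ge2$}
Since $p'=nr>r\ge2$, we can choose $q\in(p,r')$. Then $q<r<q'$. By \eqref{VG}, H\"older's inequality and $\ell^q\subset\ell^{q'}$,
\[
V_q(T_l\mathbf b)\les2^{l(1/q-1/r)}X_l,\qquad V_{q'}(T_l\mathbf b)\les2^{l(1/q'-1/r)}X_l .
\]
Use the first bound for $l\le L$ and the second for $l>L$. By \eqref{jv},
\[
2^{-L}N_{\la_L}(T^{>0}\mathbf b)\les\Big(\sum_{l\le L}2^{(l-L)(1/q-1/r)}X_l\Big)^q+\Big(\sum_{l>L}2^{(l-L)(1/q'-1/r)}X_l\Big)^{q'},
\]
where $X_l=0$ for $l\le0$. Both weights decay geometrically. Summing in $L$ gives
\[
V_r(T^{>0}\mathbf b)^r\les Z+Z^{q'/q}.
\]
By Lemma \ref{LZ}, $Z\le2^{-\e_1s/2}$ outside a set of measure $O(2^{-\e_1s/2}\m)$. This proves the proposition for $n\ge2$.

\subsection{Case 2: $n=1$}
Now $r=p'>2$. We show that
\begin{equation}\label{goal}
\int V_r(T^{>0}\mathbf b)^r\,dx\les2^{-\e s}\m ,
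\end{equation}
which suffices by Chebyshev's inequality. Take $q=2$ in Lemma \ref{LZ}, and put $d=\lfloor\e_1s/2\rfloor$ and $L^*=\max(L+d,0)$. By \eqref{jv},
\[
V_r(T^{>0}\mathbf b)^r\les\sum_L2^{-L}N_{\la_L/2}\Big(\sum_{1\le l\le L^*}T_l\mathbf b\Big)+\sum_L2^{-L}N_{\la_L/2}(T^{>L^*}\mathbf b)=:{\rm I}+{\rm II}.
\]
As in Case 1,
\[
{\rm I}\les\sum_L\Big(\sum_{l\le L+d}2^{(l-L)(1/2-1/r)}X_l\Big)^2\les2^dZ,
\]
so $\int{\rm I}\les2^{-\e_1s/2}\m$.

For II we apply Lemma \ref{Lcount} with $\kappa=2r$. Writing $\mu(L,j)=c2^{-j-1}\la_L$, we get
\[
{\rm II}\les\sum_L\la_L^{r-1}\M_{\mu(L,0),2^{L^*}}+\sum_{j\ge1}\sum_L\la_L^{r-1}\E_{\mu(L,j),2^{L^*+2rj}}.
\]
Summing a geometric series under the integral bounds the first sum by $C\sum_k\int|A_kb_k|^rdv$. Lemma \ref{L4} handles this term.

For the second sum we truncate the blocks. Given $\mu>0$, put $h=(C/\mu)^{r-1}$ and $b_k^\mu=b_k\one_{|b_k|\le h}$. Recall that $\av{|b_k|^p}_{x,k}\les1$ and $(p-1)(r-1)=1$. Thus
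\[
\av{|b_k-b_k^\mu|}_{x,k}\les h^{1-p}=\mu/C,\qquad\av{|b_k^\mu|^2}_{x,k}\les h^{2-p}\sim\mu^{2-r}.
\]
For large $C$ we have $|A_k(b_k-b_k^\mu)|\le\mu/2$. So Lemma \ref{Lerr} applies with $g_k=b_k^\mu$ and $D\les\mu^{2-r}$. Since $2^{L^*}\ge2^d\la_L^{-r}$, it gives, for $\mu=\mu(L,j)$,
\begin{align*}
\la_L^{r-1}\int\E_{\mu,2^{L^*+2rj}}&\les2^{-d-2rj}\la_L^{2r-1}\mu^{-r-1}\sum_k\|b_k^\mu\|_2^2\\
&\les2^{-d-j}\mu^{r-2}\sum_k\|b_k^\mu\|_2^2 .
\end{align*}
For fixed $j$ the numbers $\mu(L,j)$ form a geometric progression, and $b_k^\mu(y)=0$ unless $\mu\les|b_k(y)|^{-1/(r-1)}$. As $r>2$,
\[
\sum_L\mu(L,j)^{r-2}\|b_k^{\mu(L,j)}\|_2^2\les\int|b_k|^{2-\frac{r-2}{r-1}}=\|b_k\|_p^p .
\]
The integral of the second sum is therefore $O(2^{-d}\m)$. This proves \eqref{goal}, and hence Proposition \ref{P2}.

\subsection{Proof of Lemma \ref{LZ}}\label{SLZ}
We treat each $k$ separately and rescale to $k=0$. As $R$ runs over the unit dyadic cubes, the functions $A_0(b_0\one_R)$ are supported in the boundedly overlapping sets $5R\times\R$. So we may assume that $b=b_0$ is supported in one such cube $R$. In particular $\|b\|_1\le1$.

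Interpolating Lemma \ref{Lsq} with the trivial $L^1\to L^\infty$ bound gives
\[
\|A_0g\|_{L^{q'}(\R^n\times I_l)}\les2^{-l(n-1)/q'}\|g\|_q .
\]
Let $\Phi$ be a Schwartz function with $\hat\Phi(\xi)=1$ for $|\xi|\le C_*$, and let $\Phi_l=2^{ln}\Phi(2^l\cdot)$. Cancellation gives $|\hat b(\xi)|\les2^{-s}|\xi|\|b\|_1$. By \eqref{m2},
\[
|A_0(b-\Phi_l*b)(x,v)|\les2^{-l-s}\|b\|_1\qquad(v\in I_l).
\]
Put $\gamma=n/q'-1/r=n(1/p-1/q)>0$. H\"older's inequality on $5R$ now gives
\[
\|Y_{0,l}\|_q\les2^{-l\gamma}\|\Phi_l*b\|_q+2^{-l/2-s}\|b\|_1 .
\]
The $q$th powers of the last terms sum to $O(2^{-s}\m(b))$. Since $M$ is bounded on $L^p$, it remains to prove
\begin{equation}\label{hed}
\sum_{l\ge1}2^{-l\gamma q}|\Phi_l*b|^q\les2^{-\e s}(Mb)^p .
\end{equation}
We argue as in Hedberg \cite{He}. We always have $|\Phi_l*b|\les Mb$. For $l<s$, cancellation gives $|\Phi_l*b|\les2^{l-s}$. These terms contribute at most
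\[
C\sum_{1\le l<s}2^{-l\gamma q}2^{(l-s)(q-p)}(Mb)^p\les2^{-\e s}(Mb)^p .
\]
For $l\ge s$, the average of $|b|$ over a dyadic cube of side $2^{-l}$ is at most $h_l:=2^{(l-s)n/p}$, so $|\Phi_l*b|\les h_l$. These terms contribute at most
\[
C2^{-s\gamma q}\sum_{l\ge s}h_l^{p-q}\min(Mb,h_l)^q\les2^{-s\gamma q}(Mb)^p .
\]
This proves \eqref{hed}. \qed

\section{Proof of Lemma \ref{L4}}\label{S7}
\subsection{Reduction to an $L^4$ estimate}
As in Subsection \ref{SLZ}, we rescale to $k=0$ and assume that the block $b$ is supported in $[0,1]$. Write $\phi$ for the rescaled phase; it satisfies \eqref{third2}. By reflection and by taking components, it suffices to treat
\[
Ab(x,v)=\int b(y)e^{iv\phi(x-y)}a(x-y)\,dy,
\]
where $a$ is a real amplitude supported in $[1/2,2]$. By the proof of \eqref{HY}, $\|Ab\|_{L^r(\R^2)}\les\|b\|_p$. Since $r>p$, it is enough to show that $\|Ab\|_{L^r(\R^2)}\les2^{-\e s}$. Indeed, we then have $\|Ab\|_r^r\les2^{-\e s(r-p)}\|b\|_p^p$.

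For $f$ supported in $[0,1]$, let $\|f\|_{(q)}=\max_Q(|Q|^{-1}\int_Q|f|^q)^{1/q}$, where $Q$ runs over the dyadic intervals of length $2^{-s}$. Let $\mathbb E$ be the conditional expectation with respect to these intervals. For $1\le q\le2$,
\begin{equation}\label{amal}
\|A(f-\mathbb Ef)\|_{L^{q'}(\R^2)}\les\|f\|_{(q)} .
\end{equation}
The proof of the Riesz--Thorin theorem applies to these norms. Indeed, if $\|f\|_{(p)}\le1$, then the usual analytic family $|f|^{p/q(z)}\operatorname{sgn}f$ has norm at most $1$ in the corresponding space on each boundary line. So a gain $2^{-\e s}$ in \eqref{amal} at $q=4/3$ gives a gain at every $q\in(1,2)$. We may thus assume $p=4/3$, and we must prove
\begin{equation}\label{four}
\iint|Ab|^4\,dx\,dv\les2^{-\e s}.
\end{equation}
By \eqref{amal} we may also assume that $s$ is large.

\subsection{Proof of \eqref{four}}
Put $\Lambda=2^{s/2}$ and $P=2^{\lfloor s/20\rfloor}$. By the cancellation estimate \eqref{canc}, the region $|v|\le2\Lambda$ contributes $O(\Lambda^52^{-4s})=O(2^{-s})$. It remains to bound $\iint\rho(v)|Ab|^4$ uniformly in $\Lambda'>\Lambda$, where $\rho(v)=\chi(v/\Lambda')-\chi(v/\Lambda)$. Note that $0\le\rho\le\one_{|v|\ge\Lambda}$ and $\|\rho''\|_1\les1/\Lambda$.

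Split $b=\sum_Jb_J$ over the $P$ dyadic intervals $J\subset[0,1]$ of length $1/P$. Then $\|b_J\|_{4/3}\le P^{-3/4}$. Choose $0\le\eta\in C_c^\infty((-1,1))$ with $\sum_{m\in\Z}\eta(\cdot-m)=1$. Our integral is the sum of the terms
\[
\mathcal I(m,\mathbf J)=\iint\eta(Px-m)\rho(v)\,Ab_{J_1}Ab_{J_2}\overline{Ab_{J_3}Ab_{J_4}}\,dx\,dv,
\]
and only $O(P)$ values of $m$ occur. H\"older's inequality and the Hausdorff--Young inequality in $v$ give
\begin{equation}\label{triv}
|\mathcal I(m,\mathbf J)|\les P^{-1}\prod_{j=1}^4\|b_{J_j}\|_{4/3}\le P^{-4}.
\end{equation}
Let
\[
\Psi(x,\mathbf y)=\phi(x-y_1)+\phi(x-y_2)-\phi(x-y_3)-\phi(x-y_4).
\]
Let $c_j$ be the centre of $J_j$ and put $t_j=m/P-c_j$. We only need to consider terms for which every $t_j$ lies in $[1/3,3]$, since the others vanish. Call $(m,\mathbf J)$ \emph{resonant} if both $|\Psi|$ and $|\partial_x\Psi|$ are at most $C_1/P$ at the point $(m/P,c_1,\dots,c_4)$. Here $C_1$ is a large constant.

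\smallskip
\emph{Resonant terms.} Let $\tau_j=\phi(t_j)$ and $h=\phi'\circ\phi^{-1}$. Then $h'=(\phi''/\phi')\circ\phi^{-1}$, so $|h''|\sim1$ by \eqref{third2}. Resonance gives $\tau_4=\tau_1+\tau_2-\tau_3+O(1/P)$, and hence
\[
|\tau_1-\tau_3||\tau_2-\tau_3|\sim|h(\tau_1)+h(\tau_2)-h(\tau_3)-h(\tau_1+\tau_2-\tau_3)|\les1/P .
\]
So $J_3$ lies within $O(P^{-1/2})$ of $J_1$ or $J_2$. For each $m$ there are thus $O(P^{5/2})$ choices of $(J_1,J_2,J_3)$, and then $O(1)$ choices of $J_4$. By \eqref{triv}, the resonant terms contribute $O(P\cdot P^{5/2}\cdot P^{-4})=O(P^{-1/2})$.

\smallskip
\emph{Non-resonant terms.} If $C_1$ is large enough, one of the inequalities $|\Psi|\ge1/P$ and $|\partial_x\Psi|\ge1/P$ holds on the whole box $|x-m/P|\le1/P$, $y_j\in J_j$. For $y_j\in J_j$ consider
\[
\iint\eta(Px-m)\rho(v)e^{iv\Psi(x,\mathbf y)}\prod_{j=1}^4a(x-y_j)\,dx\,dv .
\]
In the first case, two integrations by parts in $v$ bound this by $CP^2/\Lambda$. In the second case, two integrations by parts in $x$ bound it by $C\int_{|v|\ge\Lambda}P^4v^{-2}dv\les P^4/\Lambda$. The non-resonant terms therefore contribute $O(P^5\Lambda^{-1}\|b\|_1^4)=O(2^{-s/4})$. This proves \eqref{four} and Lemma \ref{L4}. \qed

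\section{Sharpness: proof of Theorem \ref{T3}}\label{S8}
We return to the untruncated operator. Let $0\le f_0\in C_c^\infty(\{|y|<1\})$ have integral $1$, and let $\mathcal C$ be a nonempty open cone on which $|K(x)|\gtrsim|x|^{-n}$. For large $|x|$ and $|y|<1$,
\[
|\g(|x-y|)-\g(|x|)|\les\g(|x|)/|x|,\qquad|K(x-y)-K(x)|\les|x|^{-n-1}.
\]
With $u_j=\pi j/\g(|x|)$, this gives
\[
H^{(u_j)}f_0(x)=(-1)^jK(x)+O\big((j+1)|x|^{-n-1}\big).
\]
Using the points $u_j$ with $0\le j\le c|x|$, where $c$ is small, we obtain
\begin{equation}\label{tail}
V_r(Hf_0)(x)\gtrsim|x|^{1/r-n}\qquad\text{for all large }x\in\mathcal C .
\end{equation}
On that region, the right side belongs to $L^{p,b}$ only if $n-1/r>n/p$, or if $n-1/r=n/p$ and $b=\infty$. Hence $r\ge p'/n$, and $b=\infty$ in the case of equality.

Let $r=p'/n$; it remains to show that $a\le p$. Fix $J\ge2$ and set
\[
f=\sum_{m=1}^Jm^{-1/p}f_0(\cdot-x_m).
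\]
If the points $x_m$ are far apart, then $\|f\|_{L^{p,a}}\les(\log J)^{1/a}$. For small $\alpha>0$, depending on $J$, define $\rho_m$ by $\rho_m^n=\alpha^{-p}/m$, and let $S_m=\{x\in\mathcal C:\rho_m\le|x|\le2\rho_m\}$. By \eqref{tail}, the $m$th summand of $f$ produces an $r$-variation $\gtrsim\alpha$ on $x_m+S_m$. This lower bound uses only $O(\rho_1)$ values of $u$, and $\sup_u|H^{(u)}f_0(x)|\les|x|^{-n}$ for $|x|\ge2$. So if the $x_m$ are sufficiently far apart, the other summands are negligible and the sets $x_m+S_m$ are disjoint. Consequently
\[
\|V_r(Hf)\|_{L^{p,\infty}}^p\gtrsim\alpha^p\sum_{m=1}^J|S_m|\gtrsim\log J .
\]
Letting $J\to\infty$ gives $1/p\le1/a$. \qed

\end{document}
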